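\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\qi}{{q^{-1}}}
\newcommand{\Usl}{U_q(\mathfrak{sl}_2)}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\sh}[1]{\{#1\}}
\newcommand{\ch}[1]{\langle #1\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Braid matrices and $q$-Racah polynomials]{Braid matrices and $q$-Racah polynomials:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cramp\'e, Vinet and Zaimi identifies the product $S_1S_2S_1$ of the braid matrices attached to three identical spins of $U_q(\mathfrak{sl}_2)$ with an explicit multiple of a matrix of $q$-Racah polynomials. A short and self-contained proof is given. The proportionality is obtained by transposing one symmetric matrix, and the constant is read off from a corner entry. No $R$-matrix, representation theory or summation formula is used. The braid relation and the orthogonality of the polynomials come out as consequences.
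\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof of the main theorem of \cite{CVZ}, which expresses a family of representations of the braid group on three strands through $q$-Racah polynomials. The argument works directly with the entries of a tridiagonal matrix.

On a multiplicity space of the threefold tensor power of a spin representation of $\Usl$, the two intermediate Casimir elements act by a diagonal matrix $X_1$ and a tridiagonal matrix $X_2$. The eigenvectors of $X_2$ are given by $q$-Racah polynomials \cite{KR} and, once normalized, form a matrix $P$. The braid generators act, up to a scalar, by $S_i=f(X_i)$ for an interpolation polynomial $f$. Theorem 3.1 of \cite{CVZ} states that
\begin{equation*}
	S_1S_2S_1=m_qP, \qquad (S_1S_2S_1)^{-1}=m_{\qi}P,
\end{equation*}
with a constant $m_q$ in product form. Its proof there relies on the Yang--Baxter equation, on the spectrum of the braided $R$-matrix, on the description of the intermediate Casimirs by the universal $R$-matrix \cite{CGVZ}, and on a limit of Jackson's ${}_6\phi_5$ summation.

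Quantum groups can be avoided by turning to the spin Leonard pairs of Curtin \cite{Curtin}, see also \cite{NT1}, or to the Leonard triples of $q$-Racah type \cite{T2}. The work closest to ours is that of Nomura and Terwilliger \cite{NT2}, which is set in the context of distance-regular graphs. There the three $\mathbb{Z}_3$-symmetric Askey--Wilson relations are established, conjugation by the product of the two braid matrices is shown to permute their generators, and the normalization appears as a sum over the spectrum. A related identity for general parameters, the Racah relation, is derived in \cite{CFGR} from representations of the Askey--Wilson algebra.

From this literature we keep one idea: conjugating $X_2$ by $S_1$ produces a $q$-commutator (see \cite[Section 7]{T2}, \cite{CPVZ,NT2}). This is a single relation, and we check it entry by entry. Two observations then replace the rest of the theory. First, if $R$ is the symmetric matrix of values of the $q$-Racah polynomials, the relation shows at once that $S_1^{-1}X_2S_1R$ is symmetric, and this symmetry says that $S_1S_2S_1$ diagonalizes $X_2$. The other Askey--Wilson relations, irreducibility and the braid relation are not needed. Second, the constant $m_q$ is the lower left entry of $S_1S_2S_1$. Because $X_2$ is tridiagonal, this entry is a single product, so there is no series to sum. We are not aware of an earlier proof along these lines.

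The plan is the following. Section \ref{sec:mat} defines the matrices $X_1$, $X_2$ and $P$. Section \ref{sec:braid} introduces the braid matrices and proves the theorem. Section \ref{sec:formulas} collects the resulting identities for the polynomials, and Section \ref{sec:conc} concludes. The classical three-term recurrence is proved in Appendix \ref{sec:app}, so that no outside result is required.

\section{Intermediate Casimir matrices and $q$-Racah polynomials}\label{sec:mat}

In this section, we recall the matrices of \cite{CVZ} and rewrite their entries in a symmetric notation. We fix real numbers $q>0$, $q\neq1$, and $a\geq0$, and an integer $N\geq0$. Rows and columns are indexed by $0,1,\dots,N$. The case of three spins $s$ coupled to a total spin $\ell$, treated in \cite{CVZ}, is $0<q<1$, $a=|s-\ell|$ and $N=\min(2s,s+\ell)-a$.

\subsection{Definitions}

Let $X_1=\mathrm{diag}(\te_0,\dots,\te_N)$, where the numbers $\te_j=q^{2j+2a+1}+q^{-2j-2a-1}$ are distinct. Let $X_2=(\al_{i,j})$ be the tridiagonal matrix with, for $1\leq j\leq N$,
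\begin{align}
	\al_{j-1,j}&=q^{-2a-1}\frac{(1-q^{2(j+a)})(1-q^{2(j+2a)})(1-q^{2(j-N-1)})(1-q^{2(j+3a+N+1)})}{(1-q^{2(2j+2a-1)})(1-q^{2(2j+2a)})}, \label{eq:up}\\
	\al_{j,j-1}&=q^{2a+1}\frac{(1-q^{2(j+a)})(1-q^{2j})(1-q^{2(j+2a+N+1)})(1-q^{2(j-a-N-1)})}{(1-q^{2(2j+2a)})(1-q^{2(2j+2a+1)})}, \label{eq:down}
\end{align}
and with $\al_{j,j}=\te_0-\al_{j,j+1}-\al_{j,j-1}$, where $\al_{0,-1}=\al_{N,N+1}=0$. The entries \eqref{eq:up} and \eqref{eq:down} are nonzero.

With $(z;q)_k=\prod_{l=0}^{k-1}(1-zq^l)$ and $(z_1,\dots,z_r;q)_k=\prod_n(z_n;q)_k$, the values of the relevant $q$-Racah polynomials are
\begin{equation}
	R_{ij}=\sum_{k=0}^N\frac{(q^{-2i},q^{2(2a+1+i)},q^{-2j},q^{2(2a+1+j)};q^2)_k}{(q^2,q^{2(a+1)},q^{-2N},q^{2(3a+N+2)};q^2)_k}\,q^{2k}. \label{eq:R}
\end{equation}
The matrix $R=(R_{ij})$ is symmetric, and $R_{0j}=R_{j0}=1$. The transition matrix $P$ is defined by
\begin{equation}
	P_{ij}=\be_j^2R_{ij}, \qquad \be_j^2=\prod_{k=1}^j\frac{\al_{k-1,k}}{\al_{k,k-1}}. \label{eq:P}
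\end{equation}

\subsection{Symmetric notation}

We put
\begin{equation*}
	\sh{x}=q^x-q^{-x}, \qquad \ch{x}=q^x+q^{-x}, \qquad x_j=j+a+\hf.
\end{equation*}
Then $\te_j=\ch{2x_j}$ and $\te_i-\te_j=\sh{x_i-x_j}\sh{x_i+x_j}$. When $1-q^{2x}=-q^x\sh{x}$ is substituted in \eqref{eq:up}--\eqref{eq:R}, all the powers of $q$ cancel. The result is
\begin{equation}
	\al_{j,j\pm1}=u(\pm x_j), \qquad u(x)=\frac{\sh{x+a+\hf}\sh{x-a-N-\hf}\sh{x+2a+N+\tfrac32}}{\sh{2x}\ch{x+\hf}}, \label{eq:u}
\end{equation}
which includes the boundary values $u(-x_0)=u(x_N)=0$, and
\begin{equation}
	R_{ij}=\sum_{k=0}^N\prod_{l=0}^{k-1}\frac{(\te_i-\te_l)(\te_j-\te_l)}{\nu_{l+1}}, \qquad \nu_k=\sh{k}\sh{k+a}\sh{k-N-1}\sh{k+3a+N+1}. \label{eq:Rsym}
\end{equation}
These formulas show that $X_1$, $X_2$, $R$ and $P$ are unchanged by $q\to\qi$. We also note that, since $\sh{4x}=\sh{2x}\ch{2x}$,
\begin{equation}
	g(x)=\sum_{n=-2}^{2}g_nq^{2nx} \quad\Longrightarrow\quad \frac{g(x)-g(-x)}{\sh{2x}}=(g_2-g_{-2})\ch{2x}+g_1-g_{-1}. \label{eq:odd}
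\end{equation}

The next statement is the three-term recurrence of the $q$-Racah polynomials \cite[Section 14.2]{Koek}. It is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:rec}
	One has $X_2R=RX_1$.
\end{prop}

The columns of $R$ are thus eigenvectors of $X_2$ for $N+1$ distinct eigenvalues. In particular, $R$ is invertible and each eigenspace of $X_2$ is a line.

\section{Braid matrices and the transition matrix}\label{sec:braid}

In this section, we make two short computations with the braid matrices and deduce the theorem from them.

\subsection{The braid matrices}

Let $f$ be the polynomial of degree at most $N$ such that
\begin{equation}
	f(\te_j)=\ga_j:=(-1)^jq^{j(j+2a+1)}, \qquad j=0,1,\dots,N.
\end{equation}
The braid matrices are $S_1=f(X_1)=\mathrm{diag}(\ga_0,\dots,\ga_N)$ and $S_2=f(X_2)$. Proposition \ref{prop:rec} gives $S_2R=RS_1$.

\begin{prop}\label{prop:conj}
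	There is a constant $\kappa$ such that
	\begin{equation}
		\sh{2}\,S_1^{-1}X_2S_1=\kappa\,\bI+\qi X_1X_2-qX_2X_1. \label{eq:conj}
	\end{equation}
\end{prop}
\proof
In components, the claim is
\begin{equation}
	\bigl(\sh{2}\,\ga_j/\ga_i+q\te_j-\qi\te_i\bigr)\,\al_{i,j}=\kappa\,\delta_{ij}. \label{eq:comp}
\end{equation}
Write $x=x_i$. If $|i-j|>1$, then $\al_{i,j}=0$. If $j=i\pm1$, the bracket vanishes, because $\ga_j/\ga_i=-q^{1\pm2x}$ and $q\te_j-\qi\te_i=\sh{2}q^{1\pm2x}$.

If $j=i$, the bracket equals $\sh{1}(\te_i+\ch{1})$, and $\te_i+\ch{1}=\ch{x+\hf}\ch{x-\hf}$. Let $g(x)$ be the numerator of $u(x)$ in \eqref{eq:u} multiplied by $\ch{x-\hf}$. It has the form \eqref{eq:odd} with $g_{\pm2}=\pm q^{\pm(2a+1)}$, so that $g_2-g_{-2}=\te_0$. Hence
\begin{equation*}
	(\te_i+\ch{1})\bigl(u(x)+u(-x)\bigr)=\frac{g(x)-g(-x)}{\sh{2x}}=\te_0\te_i+g_1-g_{-1}.
\end{equation*}
As $\al_{i,i}=\te_0-u(x)-u(-x)$, we get $(\te_i+\ch{1})\al_{i,i}=\te_0\ch{1}-g_1+g_{-1}$, which does not depend on $i$.
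\endproof

The following value also results from the expansion in \cite[Section 11]{T2}. A direct induction suffices here.

\begin{prop}\label{prop:lead}
	The coefficient of degree $N$ of $f$ is
	$\displaystyle d=\prod_{k=1}^N\frac{-q^{a+1}}{\sh{k}\sh{k+a}}$.
\end{prop}
\proof
By Newton's interpolation formula, $d=d_{0,N}$, where the divided differences are defined by $d_{j,0}=\ga_j$ and $d_{j,k}=(d_{j+1,k-1}-d_{j,k-1})/(\te_{j+k}-\te_j)$. We claim that, with $y=j+a+1$,
\begin{equation*}
	d_{j,k}=\ga_j\prod_{l=1}^k\frac{-q^{y}}{\sh{l}\sh{y+l-1}}.
\end{equation*}
This holds for $k=0$. If it holds for $k-1$, then $d_{j+1,k-1}/d_{j,k-1}=-q^{2y+k-1}\sh{y}/\sh{y+k-1}$. Since $\te_{j+k}-\te_j=\sh{k}\sh{2y+k-1}$, it follows that
\begin{equation*}
	\frac{d_{j,k}}{d_{j,k-1}}=-\frac{q^{2y+k-1}\sh{y}+\sh{y+k-1}}{\sh{y+k-1}\sh{k}\sh{2y+k-1}}=\frac{-q^y}{\sh{k}\sh{y+k-1}},
\end{equation*}
the numerator of the middle fraction being $q^y\sh{2y+k-1}$.
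\endproof

\subsection{Identification with the transition matrix}

We can now prove Theorem 3.1 of \cite{CVZ}.

\begin{thm}\label{thm:main}
	The braid matrices satisfy
	\begin{equation}
		S_1S_2S_1=m_qP, \qquad (S_1S_2S_1)^{-1}=m_{\qi}P, \label{eq:main}
	\end{equation}
	where
	\begin{equation}
		m_q=q^{2N(3a+N+2)}\frac{(q^{-2(a+N)};q^2)_N}{(q^{4(a+1)};q^2)_N}=q^{N(3a+N+2)}\prod_{k=1}^N\frac{\sh{k-a-N-1}}{\sh{k+2a+1}}. \label{eq:m}
	\end{equation}
\end{thm}
\proof
Put $T=S_1S_2S_1$, and denote the transpose by a superscript $t$.

\emph{The columns of $T$.} Transposing $X_2R=RX_1$ gives $X_1R=RX_2^t$. Therefore the matrices $X_1X_2R=X_1RX_1$ and $X_2X_1R=X_2RX_2^t$ are symmetric. By \eqref{eq:conj}, so is $S_1^{-1}X_2S_1R$, which means that
\begin{equation*}
	X_2\,S_1RS_1=S_1RS_1\,X_2^t.
\end{equation*}
We insert $RS_1=S_2R$ and $RX_2^t=X_1R$, and cancel $R$ on the right. This leaves
\begin{equation}
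	X_2S_1S_2=S_1S_2X_1, \label{eq:inter}
\end{equation}
and hence $X_2T=TX_1$. Each column of $T$ is thus a multiple of the corresponding column of $R$. As $R_{0j}=1$, we have $T_{ij}=T_{0j}R_{ij}$, and in particular $T_{i0}=T_{00}$ for all $i$.

Let $W=\mathrm{diag}(\be_0^2,\dots,\be_N^2)$. By \eqref{eq:P}, the matrix $WX_2$ is symmetric, and then so are $WS_2$ and $WT=S_1WS_2S_1$. This gives $T_{0j}=\be_j^2T_{j0}=\be_j^2T_{N0}$, that is, $T=T_{N0}P$.

\emph{The corner of $T$.} Since $X_2$ is tridiagonal, the $(N,0)$ entry of $X_2^n$ is zero for $n<N$ and equals $\prod_{k=1}^N\al_{k,k-1}$ for $n=N$. Only the top term of $f$ therefore contributes to $(S_2)_{N0}$. By \eqref{eq:down},
\begin{equation*}
	\al_{k,k-1}=\frac{\sh{k}\sh{k+a}\sh{k+2a+N+1}\sh{k-a-N-1}}{\sh{2k+2a}\sh{2k+2a+1}},
\end{equation*}
so Proposition \ref{prop:lead} yields
\begin{equation*}
	T_{N0}=\ga_N\,d\prod_{k=1}^N\al_{k,k-1}=q^{N(3a+N+2)}\prod_{k=1}^N\frac{\sh{k+2a+N+1}\sh{k-a-N-1}}{\sh{2k+2a}\sh{2k+2a+1}}.
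\end{equation*}
The denominators multiply to $\prod_{n=1}^{2N}\sh{n+2a+1}$, and the factors with $n>N$ cancel against the numerators. Thus $T_{N0}=m_q$, and the first identity in \eqref{eq:main} is proved.

\emph{The inverse of $T$.} The first identity holds for every positive $q\neq1$, so $q$ may be replaced by $\qi$ in it. This fixes $R$ and $P$, and it inverts $S_1$ and $S_2=RS_1R^{-1}$. The second identity follows.
\endproof

The relations that serve as input in \cite[Proposition 3.2]{CVZ} are now by-products.

\begin{corollary}\label{cor:braid}
	One has $S_1S_2S_1=S_2S_1S_2$ and
	\begin{equation*}
		X_2=S_1S_2X_1S_2^{-1}S_1^{-1}=S_1^{-1}S_2^{-1}X_1S_2S_1.
	\end{equation*}
\end{corollary}
\proof
The two expressions for $X_2$ are \eqref{eq:inter} and its image under $q\to\qi$. Applying $f$ to the first one gives $S_2=S_1S_2S_1S_2^{-1}S_1^{-1}$, which is the braid relation.
\endproof

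\begin{rem}
	The use of a symmetrizing matrix to normalize the columns of $T$, and of $q\to\qi$ for the second identity, is adapted from \cite{CVZ}. The steps that differ are the derivation of \eqref{eq:inter} and the evaluation of the constant.
\end{rem}

\section{Identities for the $q$-Racah polynomials}\label{sec:formulas}

In this section, we record that the identities of \cite[Sections 4.1 and 4.2]{CVZ} have now been obtained by elementary means as well. None of them was used above.

\begin{prop}
	For $i,j=0,1,\dots,N$,
	\begin{equation}
		\sum_{k=0}^N\be_k^2R_{ik}R_{jk}=\frac{\delta_{ij}}{m_qm_{\qi}\be_j^2}, \qquad
		\sum_{k=0}^N\frac{\be_k^2}{\ga_k}R_{ik}R_{jk}=\frac{\ga_i\ga_j}{m_q}R_{ij}. \label{eq:formulas}
	\end{equation}
\end{prop}
\proof
The product of the two identities \eqref{eq:main} is $m_qm_{\qi}P^2=\bI$. Moreover, $P=RW$ satisfies $PS_1=S_2P$, so that $S_1PS_1=S_1S_2P=m_qPS_1^{-1}P$. The $(i,j)$ entries of these two equations, divided by $\be_j^2$, give \eqref{eq:formulas}.
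\endproof

The first formula is the orthogonality relation and the second is the addition formula. For $i=j=0$, the second one is the ${}_6\phi_4$ evaluation that \cite{CVZ} takes from the literature in order to find $m_q$.

\section{Conclusion}\label{sec:conc}

The relation between the braid matrices and the $q$-Racah polynomials, with its normalization, has been derived from the three-term recurrence, the scalar identity \eqref{eq:comp} and one divided difference. The parameter $a$ was allowed to be any nonnegative real number, so the existence of an underlying tensor product plays no part. It would be interesting to see whether the same transposition argument treats the Bannai--Ito case suggested in \cite{CVZ}.

\appendix

\section{The three-term recurrence}\label{sec:app}

This appendix proves Proposition \ref{prop:rec}. The method is classical: $X_2$ is bidiagonal in the Newton basis, called the split basis in \cite{T1}.

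Consider the even functions
\begin{equation*}
	\phi_k(x)=\prod_{l=0}^{k-1}(\ch{2x}-\te_l)=\prod_{l=0}^{k-1}\sh{x-x_l}\sh{x+x_l},
\end{equation*}
and let $v_k$ be the vector with components $\phi_k(x_i)$. Clearly $X_2v_0=\te_0v_0$. For $1\leq k\leq N$, extracting the common factors gives
\begin{align*}
	&\sh{x+x_0}\bigl(\phi_k(x+1)-\phi_k(x)\bigr)\\
	&\qquad=\phi_{k-1}(x)\sh{x+x_{k-1}}\bigl(\sh{x+1-x_0}\sh{x+x_k}-\sh{x+x_0}\sh{x-x_{k-1}}\bigr)\\
	&\qquad=\phi_{k-1}(x)\sh{x+x_{k-1}}\sh{k}\sh{2x+1},
\end{align*}
where the last step uses $\sh{y}\sh{z}=\ch{y+z}-\ch{y-z}$. By \eqref{eq:u}, we then have
\begin{equation*}
	u(x)\bigl(\phi_k(x+1)-\phi_k(x)\bigr)=\phi_{k-1}(x)\,\frac{h(x)}{\sh{2x}},
\end{equation*}
with $h(x)=\sh{k}\sh{x+\hf}\sh{x+x_{k-1}}\sh{x-a-N-\hf}\sh{x+2a+N+\tfrac32}$. Adding the same equation at $-x$, we see that the $i$-th component of $(X_2-\te_0\bI)v_k$ is the value at $x=x_i$ of
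\begin{equation*}
	\phi_{k-1}(x)\,\frac{h(x)-h(-x)}{\sh{2x}}.
\end{equation*}
By \eqref{eq:odd}, this fraction is an affine function of $\ch{2x}$ with slope $\sh{k}\sh{k+2a+1}=\te_k-\te_0$. At $x=x_{k-1}$, where $h(-x)=0$, its value is $\nu_k$. It therefore equals $(\te_k-\te_0)(\ch{2x}-\te_{k-1})+\nu_k$, and
\begin{equation}
	X_2v_k=\te_kv_k+\nu_kv_{k-1}. \label{eq:split}
\end{equation}

According to \eqref{eq:Rsym}, the column $j$ of $R$ is $\sum_{k=0}^Nb_kv_k$ with $b_k=\phi_k(x_j)/(\nu_1\cdots\nu_k)$. These coefficients satisfy $\te_kb_k+\nu_{k+1}b_{k+1}=\te_jb_k$ for $k<N$. They also satisfy $\te_Nb_N=\te_jb_N$, because $\phi_{N+1}(x_j)=0$. By \eqref{eq:split}, the column is an eigenvector of $X_2$ with eigenvalue $\te_j$, as required. \qed

\end{document}
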